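\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tg}{\mathcal{T}_\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\baselineskip.5cm
\title{Null-homologous exotic tori from a single stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman and Sunukjian proved that many closed 4-manifolds contain infinitely many smoothly inequivalent tori, all of them topologically unknotted. We give a simpler proof. The tori are unknotted by moving a loop off a solid torus and splitting off one copy of $S^2\times S^2$. They are told apart by the genera of the surfaces that avoid them.
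\end{abstract}
\maketitle

\section{Introduction}

Call a torus in a smooth 4-manifold \emph{unknotted} if it bounds a smoothly embedded solid torus. A smooth torus can be isotopic to an unknotted one through homeomorphisms without being unknotted itself. Hoffman and Sunukjian showed that this often happens in infinitely many ways, and our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{t:main}
Let $X$ be a closed, oriented, smooth 4-manifold whose Seiberg--Witten invariant is nonzero and which satisfies $b_2\geq|\sigma|+6$. Suppose that $T\subset X$ is a smoothly embedded torus with $T\cdot T=0$ and $\pi_1(X\setminus T)=1$. Then there are smoothly embedded tori $T_1,T_2,\ldots$ in $X$, each topologically ambient isotopic to an unknotted torus, such that for $i\neq j$ no diffeomorphism of $X$ carries $T_i$ to $T_j$.
\end{theorem}

The tori in \cite{HS} come from the knot surgery construction of Fintushel and Stern \cite{FS}. Their topological triviality is deduced there from Sunukjian's isotopy theorem \cite[Theorem 7.2]{Su}, which depends on the theory of 4-manifolds with fundamental group $\Z$ and of hermitian forms over $\Z[\Z]$. To distinguish them, Hoffman and Sunukjian control the basic classes of infinitely many log transforms at once with the Morgan--Mrowka--Szab\'o formula \cite{MMS}, and then apply the knot surgery formula to a family of two-bridge knots. Torres \cite{To} gave a second proof for symplectic $X$, distinguishing the tori by the invariant of \cite{FSlag}.

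We use the same kind of tori, and we keep the knot surgery formula. The smooth half of the proof is then one application of the adjunction inequality, with cables of the trefoil as the knots. The topological half uses no isotopy theorem for surfaces. We show by general position that the tori are smoothly unknotted after one connected sum with $S^2\times S^2$, and observe that topologically $X$ already has such a summand. For this we need only the following basic result from the simply connected theory.

\begin{theorem}[Freedman {\cite{Fr}, \cite[Theorem 10.3]{FQ}}]\label{t:split}
Let $E$ be a compact, oriented, simply connected 4-manifold, possibly with boundary. If $\alpha,\beta\in H_2(E)$ satisfy $\alpha\cdot\alpha=\beta\cdot\beta=0$ and $\alpha\cdot\beta=1$, then $E$ is homeomorphic to an interior connected sum $E'\#(S^2\times S^2)$ for some topological 4-manifold $E'$.
\end{theorem}

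Several steps have close precedents. Malech \cite{Ma}, building on Baykur and Sunukjian \cite{BS}, used surgery on a loop to show that the tori of \cite{HS} become smoothly unknotted after summing with one of the two $S^2$-bundles over $S^2$. Proposition~\ref{p:stable} is a version of this, with a direct proof, in which the bundle is arranged to be trivial. The manifold $N$ of Section~\ref{s:constructing} was used by Akbulut \cite{Ak} to undo knot surgery, and Baykur \cite{Ba} undoes knot surgery by the same principle that we use in $N$, namely that homotopic loops in a 4-manifold are isotopic. The invariant of Section~\ref{s:invariant} is a variant, for torus complements, of Yasui's adjunction genus \cite{Ya}. See also \cite{SS}, where minimal genera distinguish knot surgered manifolds.

\begin{remark}
The bound on $b_2$ is used only to know that $b^+>1$, and that a form of rank $b_2-2$ and signature $\sigma$ is indefinite of rank at least $3$. Since $X$ is simply connected, a nonzero Seiberg--Witten invariant forces $b^+$ to be odd. So the same proof works when $b_2\geq|\sigma|+4$.
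\end{remark}

\section{Building the tori}\label{s:constructing}

Write $S^3=V\cup(D^2\times S^1)$, where $V=S^1\times D^2$ is the exterior of the unknot $U=\{0\}\times S^1$. Call a knot $\gamma\subset\interior V$ \emph{admissible} if it is unknotted in $S^3$ and $\lk(\gamma,U)=0$. A trivialization of a closed tubular neighborhood of $T$ is an identification
\[
\nu T=S^1\times S^1\times D^2=S^1\times V,\qquad T=S^1\times S^1\times\{0\}.
\]
Given a trivialization and an admissible $\gamma$, put
\[
\Tg=S^1\times\gamma\subset\nu T .
\]
This torus is null-homologous, because $\gamma$ is null-homologous in $V$.

The circle $c=\{1\}\times S^1\times\{1\}\subset\partial\nu T$ is a meridian of $U$. The product structure frames $c$, both in $\partial\nu T$ and in the ambient 4-manifold. Let $N$ be the result of attaching a 2-handle to $\nu T$ along $c$ with this product framing.

\begin{lemma}\label{l:handle}
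If $\gamma$ is admissible, then $\Tg$ is unknotted in $N$.
\end{lemma}

\begin{proof}
In $S^1\times S^3$, the submanifold $S^1\times V$ is the exterior of the torus $R=S^1\times U$, whose tubular neighborhood is $R\times D^2$. If $\delta\subset R$ is a small square centered at $(1,1)$, then $\delta\times D^2$ is a 2-handle attached to $S^1\times V$ along $c$ with the product framing. Thus $N=(S^1\times V)\cup(\delta\times D^2)$. This is the exterior in $S^1\times S^3$ of a spine of $R\setminus\delta$, for instance the wedge of two circles
\[
\Gamma=(S^1\times\{u\})\cup(\{-1\}\times U),\qquad u=(0,-1)\in U .
\]

Choose a smooth disk $D\subset S^3$ bounded by $\gamma$ and missing $u$. Then $\Tg$ bounds the solid torus $S^1\times D$, which misses the first circle of $\Gamma$. Since $\pi_1(S^3\setminus\gamma)=\Z$ and $\lk(\gamma,U)=0$, the loop $U$ is null-homotopic in $S^3\setminus\gamma$. So the second circle of $\Gamma$ can be homotoped in the complement of $\Tg$, keeping it fixed near the wedge point, into a small ball that misses $S^1\times D$. In dimension four, general position turns this homotopy into an isotopy of $\Gamma$, and it extends to an ambient isotopy fixing $\Tg$.

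The inverse isotopy carries $S^1\times D$ to a solid torus that misses $\Gamma$ and still has boundary $\Tg$. Pushing it radially away from $\Gamma$ puts it in $N$.
\end{proof}

\section{Unknotting the tori}\label{s:unknotting}

We will use the following standard facts; see \cite{Wa} and \cite[\S5.2]{GS}. A circle in a smooth oriented 4-manifold $P$ has two framings. A null-homotopy of the circle \emph{induces} one of them: perturb it to an isotopy ending at a small round circle, and carry back the standard framing. Surgery on the circle with this framing is therefore $P\#(S^2\times S^2)$, by an identification that is the identity outside a compact set. Two null-homotopies induce the same framing exactly when $w_2(P)$ vanishes on the sphere they form together.

Recall also that a class having intersection number zero with a closed, connected, oriented surface $F$ is represented by a surface disjoint from $F$. One removes pairs of intersection points by tubing along arcs in $F$.

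\begin{proposition}\label{p:stable}
Let $M$ be a smooth oriented 4-manifold, not necessarily compact, and let $T\subset M$ be a torus of square zero with simply connected complement. Then $\nu T$ has a trivialization such that, for every admissible $\gamma$, the torus $\Tg$ is unknotted in $M\#(S^2\times S^2)$. Here the sum is taken away from $\nu T$.
\end{proposition}

\begin{proof}
Start with any trivialization. As $M$ is simply connected, we may fix a null-homotopy of the circle $\{1\}\times S^1\times\{0\}$. Changing the trivialization by $(x,y,z)\mapsto(x,y,yz)$, in complex notation, fixes this circle and interchanges its two framings. So we can choose the trivialization to make the product framing the induced one. Sliding the circle out to $c$, we obtain a null-homotopy $f_0$ of $c$ in $M$ that induces the product framing.

Let $M^*$ be the result of surgery on $c$ with the product framing. This surgery attaches a 2-handle to each side of $\partial\nu T$, so $M^*$ contains $N$. By Lemma~\ref{l:handle}, $\Tg$ is unknotted in $M^*$. It now suffices to find a null-homotopy of $c$ in $P=M\setminus\Tg$ that induces the product framing, for then $(M^*,\Tg)\cong(M\#(S^2\times S^2),\Tg)$.

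The manifold $P$ is the union of $S^1\times(V\setminus\gamma)$ and the simply connected manifold $M\setminus\interior\nu T$. The second piece kills both $c$ and the $S^1$ factor. By van Kampen's theorem, $\pi_1(P)$ is a quotient of $\pi_1(S^3\setminus\gamma)=\Z$. A cyclic group has trivial $H_2$, so $\pi_2(P)\to H_2(P)$ is onto by Hopf's theorem. The map $H_2(P)\to H_2(M)$ is also onto, since $\Tg$ is null-homologous.

Now take any null-homotopy $f_1$ of $c$ in $M\setminus\interior\nu T\subset P$. By the previous paragraph, we can add a sphere in $P$ to $f_1$ so that the sphere formed by $f_0$ and $f_1$ becomes null-homologous in $M$. Then $f_1$ induces the same framing as $f_0$.
\end{proof}

From now on $X$ and $T$ are as in Theorem~\ref{t:main}, and $E=X\setminus\interior\nu T$. Both $X$ and $E$ are simply connected, and $b^+(X)\geq3$. A normal disk to $T$, together with a null-homotopy of its boundary in $E$, gives a class $S\in H_2(X)$ with $S\cdot T=1$.

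\begin{proposition}\label{p:top}
There is a trivialization of $\nu T$ such that, for every admissible $\gamma$, the torus $\Tg$ is topologically ambient isotopic in $X$ to an unknotted torus.
\end{proposition}

\begin{proof}
The classes $S$ and $[T]$ span a unimodular sublattice of signature zero. Its orthogonal complement is unimodular, of rank $b_2-2$ and signature $\sigma$, so it is indefinite of rank at least $3$. By the classification of indefinite forms \cite[\S1.2]{GS}, it contains classes with $\alpha\cdot\alpha=\beta\cdot\beta=0$ and $\alpha\cdot\beta=1$. These are orthogonal to $T$, so they come from $H_2(E)$. Theorem~\ref{t:split} gives a topological splitting $E=E'\#(S^2\times S^2)$, in which $E'$ is necessarily simply connected.

Let $M$ be the complement in $X$ of the wedge $S^2\vee S^2$ that forms the spine of the punctured summand. As an open subset of $X$, it is a smooth manifold containing $\nu T$. Topologically it is $E'\cup\nu T$ with an interior point of $E'$ removed. In particular $M\setminus T$ is simply connected, and we take the trivialization that Proposition~\ref{p:stable} provides for $M$. Since connected sum is well defined topologically \cite{Qu}, there is also a homeomorphism
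\[
h\colon M\#(S^2\times S^2)\longrightarrow X\setminus\{\text{point}\}
\]
that is the identity on $\nu T$.

Any two smooth solid tori in a simply connected 4-manifold are related by a compactly supported smooth isotopy. Indeed, their cores are isotopic, and near its core a solid torus is determined by an oriented normal 2-plane field, which is unique up to homotopy because $\pi_1(S^2)=1$. So such an isotopy of $M\#(S^2\times S^2)$ carries $\Tg$ to the boundary of a fixed smooth solid torus in $\interior\nu T$. Conjugate this isotopy by $h$ and extend it over the missing point by the identity.
\end{proof}

\section{A smooth invariant of null-homologous tori}\label{s:invariant}

A surface that misses a torus survives every log transform on that torus. This suggests measuring how complicated such surfaces have to be.

\begin{definition}
For a null-homologous smooth torus $F\subset X$, let $g(F)$ be the least $k\geq1$ such that $H_2(X;\Q)$ is spanned by closed, connected, oriented smooth surfaces in $X\setminus F$ of genus $k$ and self-intersection zero.
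\end{definition}

This number is finite. The classes $v$ with $v\cdot T\neq0$ span $H_2(X;\Q)$, and each differs from a class of square zero by $\frac{v\cdot v}{2\,v\cdot T}[T]$. Hence there is a rational basis of integral classes of square zero. Represent them by connected surfaces missing $F$, and add trivial handles to make the genera equal. It is clear that $g(\phi(F))=g(F)$ for every diffeomorphism $\phi$ of $X$, whether or not $\phi$ preserves orientation.

To bound $g$ we quote two theorems. For a closed simply connected 4-manifold $Z$ with $b^+>1$, write the Seiberg--Witten invariant as a finite sum $SW_Z=\sum SW_Z(\kappa)e^\kappa\in\Z[H_2(Z)]$. The \emph{basic classes} are those $\kappa$ with nonzero coefficient. For a knot $K\subset S^3$, let $X_K$ be obtained by gluing $S^1\times(S^3\setminus\interior\nu K)$ to $E$ so that the longitude of $K$ goes to the meridian of $T$. Let $T'\subset\partial E$ be a parallel copy of $T$.

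\begin{theorem}[Fintushel--Stern {\cite{FS,Fi}}; see also {\cite[\S4]{Ni}}]\label{t:FS}
The manifold $X_K$ is simply connected, and there is an isometry $H_2(X_K)\cong H_2(X)$, taking $[T']$ to $[T]$, under which
\[
SW_{X_K}=SW_X\cdot\Delta_K(e^{2[T]}).
\]
Here $\Delta_K$ is the symmetrized Alexander polynomial.
\end{theorem}

\begin{theorem}[Adjunction inequality {\cite{KM}, \cite[Theorem 2.4.8]{GS}}]\label{t:adj}
Let $\Sigma\subset Z$ be a closed, connected, oriented smooth surface of genus $k\geq1$, with $[\Sigma]\neq0$ and $\Sigma\cdot\Sigma=0$. Then $|\kappa\cdot\Sigma|\leq2k-2$ for every basic class $\kappa$ of $Z$.
\end{theorem}

\begin{lemma}\label{l:genus}
Let $\gamma$ be admissible, and suppose that a $(\pm1)$-surgery on $\gamma$ turns $U$ into a knot $K$ for which the highest power of $t$ in $\Delta_K(t)$ is $t^n$. Then $g(\Tg)>n$, for any trivialization of $\nu T$.
\end{lemma}

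\begin{proof}
The surgery turns $V$ into the exterior of $K$, and it preserves the longitude because $\lk(\gamma,U)=0$. Its product with $S^1$ is therefore a log transform on $\Tg$ that turns $X$ into $X_K$.

Pick a basic class $\kappa$ of $X$, and let $p$ and $q$ be the least and greatest integers $m$ for which $\kappa+m[T]$ is basic. Extreme terms cannot cancel in the product of Theorem~\ref{t:FS}, so
\[
\kappa_-=\kappa+(p-2n)[T']\qquad\text{and}\qquad\kappa_+=\kappa+(q+2n)[T']
\]
are basic classes of $X_K$.

Put $k=g(\Tg)$. Since $S\cdot T=1$, some surface $\Sigma$ in a spanning set of genus $k$ has $\Sigma\cdot T'\neq0$. Both $\Sigma$ and $T'$ miss $\Tg$, so they survive in $X_K$ with the same intersection numbers. Applying Theorem~\ref{t:adj} there gives
\[
4n\leq(q-p+4n)\,|T'\cdot\Sigma|=|(\kappa_+-\kappa_-)\cdot\Sigma|\leq4k-4.\qedhere
\]
\end{proof}

\section{Cables of the trefoil, and the proof of Theorem \ref{t:main}}

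It remains to supply admissible curves for which $n$ is large.

\begin{lemma}\label{l:cables}
For each $n\geq1$ there is an admissible $\gamma_n$ on which a $(\pm1)$-surgery turns $U$ into a knot with Alexander polynomial $t^n-1+t^{-n}$.
\end{lemma}

\begin{proof}
One crossing change unknots the trefoil. So there are unknots $C$ and $\gamma$ with $\lk(C,\gamma)=0$ such that a $(\pm1)$-surgery on $\gamma$ turns $C$ into a trefoil. Let $C_n$ be the $(n,1)$-cable of $C$, winding $n$ times along a thin tube about $C$. It is again an unknot, and $\lk(C_n,\gamma)=0$. The surgery preserves the longitude of $C$, so it turns $C_n$ into the $(n,1)$-cable of the trefoil. By the satellite formula \cite[Theorem 6.15]{Li}, this knot has Alexander polynomial $t^n-1+t^{-n}$. An isotopy of $S^3$ that takes a thin tubular neighborhood of $C_n$ to $D^2\times S^1$, and $C_n$ to $U$, takes $\gamma$ to the required curve $\gamma_n$.
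\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Trivialize $\nu T$ as in Proposition~\ref{p:top}. Each of the tori $\mathcal{T}_{\gamma_n}$ is then topologically ambient isotopic to an unknotted torus. By Lemmas~\ref{l:genus} and~\ref{l:cables}, $n<g(\mathcal{T}_{\gamma_n})<\infty$. Let $T_1,T_2,\ldots$ be a subsequence along which $g$ is strictly increasing. As $g$ is preserved by diffeomorphisms of $X$, none of them carries $T_i$ to $T_j$ when $i\neq j$.
\end{proof}

\end{document}
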